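\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\af}{\mathfrak{a}}
\newcommand{\hP}{\widehat{\Phi}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{A finite rank criterion for flatness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A module with presentation matrix $\Phi(y,x)$ is flat over a possibly singular or non-reduced base with coordinates $y$ if and only if $\Phi(y,x)$ and $\Phi(0,x)$ have the same rank on one suitable infinitesimal neighbourhood. The criterion involves neither induction nor Weierstrass preparation. The order of the neighbourhood is locally bounded for analytic and for quasianalytic data. For polynomial data we bound it explicitly, and show that doubly exponential growth is unavoidable. It follows that openness of (formal) flatness and generic flatness hold in every quasianalytic class. On the other hand, the non-flat locus need not be a quasianalytic set, and the local flattener theorem fails in every class containing a non-analytic function.
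\end{abstract}
\maketitle

\section{Introduction}

The purpose of this article is to reduce flatness of a morphism $X\to Y$, or of a finitely presented module on $X$, to the equality of the ranks of two finite matrices of scalars. The criterion applies to real and complex analytic spaces. It also applies to quasianalytic spaces, for which Weierstrass preparation fails \cite{PR} and the local rings need not be Noetherian \cite{BK}.

The model is the case in which $X=Y$ is a point with Artinian local ring $S$, of finite dimension over its residue field $\KK$. The cokernel of a matrix $\Phi:S^p\to S^q$ is then flat exactly when $\Phi$ and its constant term have the same rank as $\KK$-linear maps $S^p\to S^q$.

For a general analytic morphism, Adamus, Bierstone and Milman \cite[Thm.\,1.1]{ABM} combine a rank condition at the generic point of the fibre with flatness of an auxiliary module. Weierstrass preparation removes one fibre variable from the latter, and the test is repeated (compare the d\'evissage of \cite{RG}). With $m$ fibre variables there are up to $m+1$ stages, which call for generic coordinates and for identities between infinite series. We show that the induction can be dispensed with: the Artinian criterion holds in general, provided that the infinitesimal neighbourhood is made much thicker along the fibre than along the base.

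In \cite{ABM} the inductive criterion is used to recover the theorems of Douady on openness of flatness \cite{Dou}, of Frisch on generic flatness \cite{Fri}, and of Hironaka on the local flattener \cite{H}. In Section~\ref{sec:appl} we determine which of these extend to quasianalytic classes.
\medskip

\emph{Formulation of the criterion.} Let $\KK$ be a field, $y=(y_1,\dots,y_n)$, $x=(x_1,\dots,x_m)$, and set
\[
R=\KK[[y]],\qquad \mm=(y)\subset R,\qquad A=\KK[[y,x]].
\]
Let $F$ be the cokernel of a matrix $\Phi:A^p\to A^q$, and let $J$ be a proper ideal of $R$. The question is whether $F/JF$ is flat over $R/J$. Flatness of a coherent sheaf at a point of an analytic morphism reduces to this question by the graph embedding, since it is unaffected by completion \cite[Thm.\,22.4]{Mat}.

Write $\Phi(0)$ for $\Phi(0,x)$, regarded again as a matrix over $A$. For $k\geq1$, set
\[
\af_k:=\big(\mm A+(x)^k\big)^k,
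\]
and let $r_k(\Phi,J)$ be the rank of the linear map of finite-dimensional $\KK$-vector spaces
\[
\big(A/(JA+\af_k)\big)^p\longrightarrow\big(A/(JA+\af_k)\big)^q
\]
induced by $\Phi$. It involves only the terms of $\Phi$ of degree less than $k^2$.

A \emph{quasianalytic class} $\QQ$ is a system of sheaves of $\R$-algebras of $C^\infty$ functions on the spaces $\R^\nu$ which contains the polynomials, is closed under composition, differentiation, division by a coordinate and local inversion of mappings, and in which a germ is determined by its Taylor series \cite[\S3]{BM1}. Examples are the real-analytic functions, the quasianalytic Denjoy--Carleman classes closed under differentiation, and the $C^\infty$ functions locally definable in a polynomially bounded o-minimal structure.

Suppose that $\Phi$ is a matrix of class $\QQ$ on an open set $U=V\times W\subset\R^n\times\R^m$, and that $h=(h_1,\dots,h_l)$ is a (possibly empty) list of functions in $\QQ(V)$. Put
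\begin{equation}\label{eq:X}
X:=\{(\eta,\xi)\in U:\ h(\eta)=0\}.
\end{equation}
For $a=(\eta,\xi)\in X$, let $\hP_a$ be the Taylor series of $\Phi$ at $a$, let $F_a:=\coker\hP_a$, and let $J_a\subset R$ be generated by the Taylor series of the $h_i$ at $\eta$. We use the same notation for holomorphic data.

\begin{theorem}\label{thm:main}
Consider the following conditions:
\begin{enumerate}
\item $r_k(\Phi,J)=r_k(\Phi(0),J)$;
\item $F/(J+\mm^k)F$ is flat over $R/(J+\mm^k)$;
\item $F/JF$ is flat over $R/J$.
\end{enumerate}
\smallskip

\noindent\emph{(A)} There is a least positive integer $\kappa(\Phi)$ such that \emph{(1)} and \emph{(2)} are equivalent for every $k\geq\kappa(\Phi)$ and every $J$. For each $J$, there is a least positive integer $\kappa(\Phi,J)$ such that all three conditions are equivalent for every $k\geq\kappa(\Phi,J)$.
\smallskip

\noindent\emph{(B)} If $\Phi$ and $h$ are holomorphic, or belong to a quasianalytic class, then $\kappa(\hP_a)$ and $\kappa(\hP_a,J_a)$ are bounded on every compact subset of $X$.
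\smallskip

\noindent\emph{(C)} Let $\KK$ be infinite and $d\geq2$. If the entries of $\Phi$ and a set of generators of $J$ are polynomials of degree at most $d$, then
\[
\kappa(\Phi,J)\leq 2(dq)^{2^{n+m}}+1,\qquad
\kappa(\Phi,0)\leq 2(dq)^{2^{m+1}}+1.
\]
For every $i\geq0$ there is such a matrix, with $n=1$, $m=3i+1$ and $q=2\cdot5^i$, for which $\kappa(\Phi,0)>d^{\,3^i}$.
\end{theorem}

Thus a single rank equality decides flatness at all points of a compact set. Over a smooth base, the order needed for polynomial data is bounded independently of the dimension of the base, and in the worst case it is doubly exponential in $m$. We do not determine the exact growth rate of the exponent, which lies between $3^{m/3}$ and $2^m$, nor do we give an explicit bound for $\kappa(\Phi)$.

\begin{remark}
The ideals $\af_k$ cannot be replaced by powers of the maximal ideal. The matrix $\Phi=(y-x^2)$ has flat cokernel. Modulo $(y,x)^k$, however, the cokernels of $\Phi$ and $\Phi(0)$ have dimensions $k$ and $2k-1$. Modulo $\af_k$, $k\geq2$, both have dimension $2k$.
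\end{remark}

\begin{remark}
Part (A) is a short deduction from the normal form modulo a standard basis of the fibre, which is due to Hironaka \cite{H} (see also \cite{Dou,Gal,BMPisa}). Comparison with the Hilbert function of the trivial family is familiar from tangential flatness \cite{Her}. Our main contributions are (B), (C) and the results of Section~\ref{sec:appl}. The proof of (B) uses the parametrized division of Bierstone and Milman \cite[\S4]{BM2}. The closest earlier result is their constructibility theorem for the non-flat locus in the analytic case \cite[Thm.\,7.15]{BMPisa}.

Other criteria detect non-flatness as torsion, in a fibred power \cite{ABM1,AI,AS1} or after a blowing-up \cite{AS2}. Finite jets are used in \cite{AS3} and \cite{Pat}, where flatness is shown to be finitely determined for maps from complete intersections and Cohen--Macaulay germs. Theorem~\ref{thm:main} makes no such assumption on $F$ or on $R/J$. It is not a finite determinacy statement, since $\kappa$ may grow when $\Phi$ is perturbed.
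\end{remark}

Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}, independently of the applications.

\section{Applications: the theorems of Douady, Frisch and Hironaka in quasianalytic classes}
\label{sec:appl}

In this section $\QQ$ is a quasianalytic class, and $\Phi$, $h$ and $X$ are as in \eqref{eq:X}. Flatness is understood formally; that is, the \emph{non-flat locus} is
\[
\Sigma:=\{a\in X:\ F_a/J_aF_a\text{ is not flat over }R/J_a\}.
\]
For analytic data this is the usual notion. Corollary~\ref{cor:smooth} below gives its meaning in terms of functions.

Let $T_k(a)$ be the matrix, in monomial bases, of the map $(A/\af_k)^{p+lq}\to(A/\af_k)^q$ induced by the Taylor series at $a$ of $[\Phi,\,h_1\mathrm{Id}_q,\dots,h_l\mathrm{Id}_q]$. Define $T_k^0(a)$ in the same way, with $\hP_a(0)$ in place of $\hP_a$. The entries of both matrices are functions of $a$ of class $\QQ$. By Theorem~\ref{thm:main}(B), if $C\subset X$ is compact, then for all large $k$,
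\begin{equation}\label{eq:Sigma}
\Sigma\cap C=\{a\in C:\ \rank T_k(a)\neq\rank T_k^0(a)\}.
\end{equation}
So $\Sigma$ is locally a finite Boolean combination of zero sets of functions of class $\QQ$. We use two consequences of resolution of singularities for a set $S$ of this kind. It is locally a finite union of $C^\infty$ submanifolds \cite[Lemma 3.5]{BM2}. Moreover, every point of $\overline S$ is the origin $\gamma(0)$ of an arc $\gamma$ of class $\QQ$ with $\gamma(t)\in S$ for small $t>0$ (curve selection; see \cite[\S6]{BM1} and \cite[proof of Lemma 4.2]{BBB}).

\begin{theorem}[Openness of flatness]\label{thm:open}
The set $\Sigma$ is closed in $X$.
\end{theorem}

\begin{proof}
We propagate formal information along an arc, an idea used by Nowak \cite{Now}. Suppose that $0\in\overline\Sigma\setminus\Sigma$. Choose an arc $\gamma=(\gamma_1,\gamma_2)$ in $V\times W$, of class $\QQ$, with $\gamma(0)=0$ and $\gamma(t)\in\Sigma$ for small $t>0$. With hats denoting Taylor series at $0$, put
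\[
\Psi:=\hP\big(\hat\gamma_1(t)+y,\ \hat\gamma_2(t)+x\big),\qquad
J':=\big(\hat h(\hat\gamma_1(t)+y)\big)\subset\R[[t,y]].
\]
Since $h(\gamma_1(t))=0$ for small $t>0$, we have $J'\subset(y)$.

By assumption, $F_0/J_0F_0$ is flat over $R/J_0$. This remains true after adjoining a formal variable $t$ to both $R$ and $A$. Translation by $\hat\gamma(t)$ is an automorphism of $\R[[t,y,x]]$ preserving $\R[[t,y]]$. Hence $\coker\Psi/J'\coker\Psi$ is flat over $\R[[t,y]]/J'$. Localize at the primes $(y,x)$ and $(y)$, and complete. This preserves flatness, and replaces the two power series rings by $\LL[[y,x]]$ and $\LL[[y]]$, where $\LL=\R((t))$.

By Theorem~\ref{thm:main}(A) over the field $\LL$, condition (1) holds for $(\Psi,J')$ and all large $k$. This says that the Taylor series of $T_k\circ\gamma$ and $T^0_k\circ\gamma$ at $t=0$ have equal ranks over $\LL$. By quasianalyticity, applied to the minors, these are the ranks of $T_k(\gamma(t))$ and $T_k^0(\gamma(t))$ for small $t>0$. For $k$ large this contradicts \eqref{eq:Sigma}.
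\end{proof}

\begin{remark}
Quasianalyticity is necessary. Let $f$ be a nonzero $C^\infty$ germ with zero Taylor series at $0$. Then $\Phi=(yf(x))$ is formally flat over $\R[[y]]$ at the origin, but not at the points $(0,\xi)$ with $f(\xi)\neq0$.
\end{remark}

By the division theorem of \cite[Thm.\,1.1]{BM2}, a linear system $\Psi g=f$, with $\Psi$ of class $\QQ$ and $f$ of class $C^\infty$, has a $C^\infty$ solution if it has a formal solution at every point. If $f$ is also of class $\QQ$, then locally one point suffices. For a single equation in one unknown this was shown in \cite{Now} and \cite[Prop.\,4.9]{BBB}.

\begin{corollary}
Let $\Psi(x)$ be a matrix and $f(x)$ a vector of class $\QQ$. If $\Psi g=f$ has a formal solution at a point, then it has a $C^\infty$ solution near that point.
\end{corollary}

\begin{proof}
Take $n=1$, no $h$, and $\Phi=[\Psi(x),\,yf(x)]$. If $\hat f_\xi\in\im\widehat\Psi_\xi$, then $F_{(0,\xi)}$ has a presentation independent of $y$, so it is flat. Otherwise the class of $\hat f_\xi$ is nonzero and is killed by $y$. By Theorem~\ref{thm:open}, formal solvability is therefore an open condition, and the division theorem applies.
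\end{proof}

\begin{corollary}\label{cor:smooth}
Suppose that $0\in X$. Then $0\notin\Sigma$ if and only if every $C^\infty$ germ $\zeta(x)$ with $\Phi(0,x)\zeta(x)=0$ extends to a $C^\infty$ germ $\tilde\zeta(y,x)$ such that the components of $\Phi\tilde\zeta$ lie in the ideal of $C^\infty$ germs generated by $h$.
\end{corollary}

\begin{proof}
The corresponding lifting property for formal series is equivalent to flatness, by the local flatness criterion (see \cite[Lemma 3.2]{ABM}). Suppose that $0\notin\Sigma$, and consider the system
\[
\Phi(y,x)\zeta(x)=\sum_i y_i\Phi g_i+\sum_j h_jg'_j .
\]
It is formally solvable where $y\neq0$, since some $y_i$ is invertible there. At the points $(0,\xi)$ near $0$ it is formally solvable by Theorem~\ref{thm:open}. So it has a $C^\infty$ solution near $0$, and we take $\tilde\zeta=\zeta-\sum y_ig_i$.

For the converse, it is enough to realize each formal relation $Z$ of $\Phi(0,x)$ at $0$ as the Taylor series of a $C^\infty$ relation. Choose $\zeta'$ with Taylor series $Z$. Then $\Phi(0,x)\zeta'$ vanishes to infinite order at $0$. It can therefore be written as $\omega f$, where $\omega$ and $f$ are $C^\infty$, both vanish to infinite order at $0$, and $\omega>0$ elsewhere \cite[Ch.\,V, \S2]{Tou}. The system $\Phi(0,x)g=f$ is formally solvable at every point, so it has a $C^\infty$ solution. Then $\zeta'-\omega g$ is the required relation.
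\end{proof}

\begin{theorem}[Generic flatness]
Suppose that the base is smooth (the list $h$ is empty), and let $\pi:U\to V$ be the projection. Then $\pi(\Sigma)$ has measure zero, and $\pi(\Sigma\cap C)$ is nowhere dense for every compact $C\subset U$.
\end{theorem}

\begin{proof}
Since $\Sigma$ is closed, the second assertion follows from the first. The set $\Sigma$ is a countable union of submanifolds. If $\pi(\Sigma)$ does not have measure zero, then by Sard's theorem there is a $C^\infty$ section $y\mapsto(y,s(y))\in\Sigma$ over a nonempty open set.

For each $j$, the Taylor expansion in $x$ of $\Phi(y,s(y)+x)$ defines a map $(\R[x]/(x)^j)^p\to(\R[x]/(x)^j)^q$ depending smoothly on $y$. Its rank is locally constant on a dense open set. By Baire's theorem, there is a point $\eta$ at which each of these ranks is locally constant. Let $F'$ be the cokernel of the Taylor series of $\Phi(y,s(y)+x)$ at $(\eta,0)$. Then every $F'/(x)^jF'$ is free over $R$. So the kernel of $\mm\otimes_RF'\to F'$ lies in $\bigcap_j(x)^j(\mm\otimes_RF')=0$, and $F'$ is flat by the local flatness criterion. But $F'\cong F_{(\eta,s(\eta))}$ as an $R$-module, a contradiction.
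\end{proof}

Frisch's theorem also asserts that $\Sigma$ is an analytic set. Although $\Sigma$ is closed and locally constructible, that assertion does not extend.

Recall that the Denjoy--Carleman class $\QQ_M$ is defined by local estimates $|\partial^\alpha f|\leq C^{|\alpha|+1}|\alpha|!\,M_{|\alpha|}$. Write $M_0=1$ and $\mu_j=M_j/M_{j-1}$. If $\mu_j$ is nondecreasing, $1\leq\mu_j\leq j^3$ and $\sum1/(j\mu_j)=\infty$, then $\QQ_M$ is a quasianalytic class \cite[\S3.1]{BM2}.

\begin{theorem}\label{thm:notzero}
There are a quasianalytic class $\QQ_M$ and a matrix $\Phi$ of class $\QQ_M$, with $n=1$, $m=4$ and smooth base, such that $\Sigma$ is not the common zero set of a family of functions of class $\QQ_M$ in any neighbourhood of $0$.
\end{theorem}

The case $s=1$ of the next lemma is due to Belotto da Silva and Kiro \cite{BK}. So is the method of proof, by staircase weights and polynomial approximation of localized quotients. We need all $s$ at once.

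\begin{lemma}\label{lem:g}
Let $\theta=x_1^2+x_2^4$. There are a quasianalytic class $\QQ_M$ and a $C^\infty$ function $g$ on $(-1,1)^2$ such that $\theta g$ is of class $\QQ_M$, but for no $s\geq1$ is the germ of $\theta^{s-1}g^s$ at $0$ of class $\QQ_M$.
\end{lemma}

\begin{proof}
Put $\|f\|_M=\sup_\alpha\sup_{[-1,1]^2}|\partial^\alpha f|/(|\alpha|!\,M_{|\alpha|})$, and write $\|f\|$ for this norm when $M_j=j!^3$. Start with $\mu_j=j^3$ and $g_0=0$. At stage $i\geq1$ we change finitely many $\mu_j$, and choose a polynomial $g_i$, an integer $j_i$ and a number $\delta_i\in(0,1/i)$, so that:
\begin{itemize}
\item[(a)] $\|\theta g_i\|_M<1$ for the current sequence $M$;
\item[(b)] $\|g_i-g_{i-1}\|_{C^i([-1,1]^2)}<2^{-i}$;
\item[(c)] $|\partial_1^{j_\nu}(\theta^{s-1}g_i^s)(0,\delta_\nu)|>\nu^{j_\nu+1}j_\nu!^4$ for $1\leq s\leq\nu\leq i$.
\end{itemize}
At every stage $\|\cdot\|_M$ is equivalent to $\|\cdot\|$, for which multiplication by $\theta$ is continuous. So these conditions on $g_i$ are open for $\|\cdot\|$.

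First choose $N$ larger than $\deg(\theta g_{i-1})$ and than all indices changed so far. Put $\mu_j=N^3$ for $N<j\leq N'$, where $N'$ is so large that $\sum_{N<j\leq N'}1/(jN^3)\geq1$. This does not change $\|\theta g_{i-1}\|_M$.

Next fix a function $\chi$ supported in $[1/2,3/2]$, with $\chi(1)=1$ and $|\chi^{(\nu)}|\leq C^{\nu+1}\nu!^2$ for all $\nu$. For a large even integer $j$, set
\[
\delta=j^{-8/5},\qquad\psi=e^{-j}\chi(x_2/\delta),\qquad\tilde g=g_{i-1}+\psi/\theta .
\]
As $j\to\infty$,
\[
\|\psi\|\leq Ce^{-j}\sup_\nu\frac{(C/\delta)^\nu}{\nu!^2}\leq Ce^{-j+2\sqrt C\,j^{4/5}}\longrightarrow0 .
\]
Also $\psi/\theta\to0$ in $C^\infty$, because $\theta\geq\delta^4/16$ on $\supp\psi$. On the line $x_2=\delta$, the function $\theta^{s-1}\tilde g^s=(\theta g_{i-1}+e^{-j})^s/\theta$ is the sum of $e^{-sj}/(x_1^2+\delta^4)$ and a polynomial of degree bounded independently of $j$. Hence, for $s\leq i$ and $j$ large,
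\[
|\partial_1^j(\theta^{s-1}\tilde g^s)(0,\delta)|=e^{-sj}j!\,\delta^{-2j-4}\geq(e^{-s}j^{1/5})^j\,j!^4 .
\]
So for large $j$, the function $\tilde g$ satisfies (a)--(c) with $j_i=j$ and $\delta_i=\delta$.

It remains to approximate $\tilde g$ by a polynomial $g_i$ in the norm $\|\cdot\|$. After multiplication by a Gevrey cutoff equal to $1$ near $[-1,1]^2$, the function $\tilde g$ has compact support and derivatives bounded by $C_1^{|\alpha|+1}|\alpha|!^2$. Its convolutions with Gaussians obey the same bounds and converge to it in $C^\infty$, hence also in $\|\cdot\|$. They are entire, so by Cauchy's estimates they are limits in $\|\cdot\|$ of their Taylor polynomials. This completes stage $i$.

The limiting sequence $M$ defines a quasianalytic class, and $M_j\leq j!^3$. By (b), the $g_i$ converge in $C^\infty$ to a function $g$, and $\|\theta g\|_M\leq1$ by (a). The inequalities (c) hold for $g$ with $\geq$ in place of $>$. They rule out any estimate $|\partial^\alpha(\theta^{s-1}g^s)|\leq C^{|\alpha|+1}|\alpha|!^4$ near $0$.
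\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:notzero}]
With $M$ and $g(x_1,x_2)$ as in Lemma~\ref{lem:g}, the row
\[
\Phi=\big[\,\theta\cdot(x_4-x_3g),\ \ y\,\theta\,\big]
\]
is of class $\QQ_M$. At a point where $y\neq0$ or $x_4\neq x_3g$, its entries formally generate the ideal $(\theta)$, so that $F_a$ is flat. At the other points, the class of $\theta$ in $F_a$ is nonzero and is killed by $y$. Thus $\Sigma=\{y=0,\ x_4=x_3g\}$.

If $\Sigma$ were a zero set near $0$, some function $f(x)$ of class $\QQ_M$ would vanish on $\{x_4=x_3g\}$ and have finite order $s\geq1$ at $0$ along the $x_4$-axis. Let $\sum_{j=0}^sf_j(x_1,x_2)x_3^{s-j}x_4^j$ be the part of degree $s$ of its Taylor expansion in $(x_3,x_4)$. The $f_j$ are of class $\QQ_M$, and $f_s(0)\neq0$. The coefficient of $x_3^s$ in the identity $f(x_1,x_2,x_3,x_3g)=0$ gives $\sum f_jg^j=0$. Therefore
\[
\theta^{s-1}g^s=-f_s^{-1}\sum_{j<s}f_j\,\theta^{s-1-j}(\theta g)^j
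\]
is of class $\QQ_M$ near $0$, a contradiction.
\end{proof}

\begin{remark}
The same example shows why flatness has to be understood formally. The quotient of the ring of $\QQ_M$-germs by $(\theta,\,y\theta g)$ has the nonzero $y$-torsion element $\theta g$, although its completion is flat over $\R[[y]]$.
\end{remark}

Finally, we turn to the local flattener. There is always an ideal $I\subset R$ such that $F/JF$ is flat over $R/J$ exactly when $I\subset J$ (Proposition~\ref{prop:main}). By Theorem~\ref{thm:main}(A), if $k\geq\kappa(\Phi)$, then $I+\mm^k$ is the smallest ideal $J\supset\mm^k$ satisfying the rank equality (1). For analytic data, Hironaka's theorem says that $I$ has convergent generators.

\begin{theorem}[Local flattener]
Suppose that $\QQ$ contains a function which is not analytic. Then there is a matrix $\Phi$ of class $\QQ$ near $0$ with the following property: among the proper ideals $J\subset R$ that are generated by Taylor series of germs of class $\QQ$ and make $F_0/JF_0$ flat over $R/J$, there is no smallest one.
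\end{theorem}

\begin{proof}
Each $I+\mm^k$ is generated by polynomials, so a smallest such ideal would equal $I$. Let $f$ be a germ of class $\QQ$ at $0\in\R^m$ which is not analytic. After subtracting a polynomial, we can assume that $\hat f\in(x_1^2,\dots,x_m^2)$. Take base variables $y=(u,v,z)$, where $u,v\in\R^m$ and $z=(z_S)$ is indexed by the subsets $S$ of $\{1,\dots,m\}$. Write $x^S=\prod_{j\in S}x_j$, and set
\[
\Phi=\Big[\,x_1^2+v_1^2,\ \dots,\ x_m^2+v_m^2,\ \ f(u+x)-\sum_Sz_Sx^S\Big].
\]
The quotient of $A$ by the $x_j^2+v_j^2$ is a free $R$-module with basis $(x^S)$. In this quotient, $\hat f(u+x)=\sum B_S(u,v)x^S$, where $B_S(0)=0$. Hence $I$ is generated by the series $z_S-B_S(u,v)$.

Suppose that $I$ is generated by Taylor series of germs of class $\QQ$. Then $2^m$ of these germs have invertible Jacobian with respect to $z$. By the implicit function theorem, each $B_S$ is the Taylor series of a germ $b_S$ of class $\QQ$. We conclude by the argument of Elkhadiri and Sfouli \cite{ES}. The function $\sum b_S(u,v)(iv)^S$ has Taylor series $\hat f(u+iv)$. By quasianalyticity it satisfies the Cauchy--Riemann equations, and it equals $f(u)$ for $v=0$. So $f$ is analytic, a contradiction.
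\end{proof}

\section{Proof of the main theorem}
\label{sec:proof}

We first recall Hironaka's formal division, in the form of \cite[Thm.\,2.2]{BM2}. Let $B$ be a domain and $z=(z_1,\dots,z_\nu)$. Order the exponents $(\gamma,j)$ of the monomials $z^\gamma\mathbf e_j$ of $B[[z]]^q$ lexicographically by $(L(\gamma),j,\gamma)$, where $L$ is a linear form with positive coefficients. Unless otherwise stated, $L(\gamma)=|\gamma|$. Let $\exp f$ be the least exponent in the support of $f$, with $\exp0=\infty$.

Let $G_1,\dots,G_s\in B[[z]]^q$ have invertible initial coefficients. Put $\NN=\bigcup_i(\exp G_i+\N^\nu)$ and $\Delta_i=(\exp G_i+\N^\nu)\setminus\bigcup_{j<i}\Delta_j$. Then every $f$ has a unique expression
\[
f=\sum_iQ_i(f)G_i+\rho(f),\qquad \exp G_i+\supp Q_i(f)\subset\Delta_i,\quad\supp\rho(f)\cap\NN=\emptyset,
\]
and moreover
\begin{equation}\label{eq:div}
\exp(Q_i(f)G_i)\geq\exp f,\qquad\exp\rho(f)\geq\exp f .
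\end{equation}
By uniqueness, $Q_i$ and $\rho$ are $B$-linear and commute with homomorphisms from $B$ to a field. By \eqref{eq:div}, $\exp\rho(f)=\exp f$ whenever $\exp f\notin\NN$.

If $B$ is a field and $M$ is a submodule, the \emph{diagram} $\NN(M)=\{\exp f:0\neq f\in M\}$ is generated, under addition of $\N^\nu$, by a finite minimal set of \emph{vertices}. Elements $G_i\in M$ form a \emph{standard basis} if $\NN=\NN(M)$, or equivalently if $\rho(M)=0$. In that case they generate $M$.

Now let $M_0=\Phi(0)\KK[[x]]^p$ and $\NN_0=\NN(M_0)$. Choose $u_i\in\KK[[x]]^p$ such that the exponents of the $G_i=\Phi(0)u_i$ are the vertices of $\NN_0$. Let $c$ be the largest degree of a vertex ($c=0$ if $M_0=0$). Put $\sigma(f)=\sum Q_i(f)u_i$. Then
\[
\Phi(0)\sigma+\rho=\mathrm{id},\qquad\rho\,\Phi(0)=0,\qquad\sigma\rho=0,
\]
and $\sigma$ lowers the order in $x$ by at most $c$. Extend $\sigma$ and $\rho$ to $R$-linear maps on $A^q$ by applying them to the coefficient of each $y^\beta$. Then $D:=\rho(A^q)$ consists of all series $\sum_{(\alpha,j)\notin\NN_0}f_{\alpha,j}(y)x^\alpha\mathbf e_j$. The matrix $\Theta:=\Phi-\Phi(0)$ has entries in $\mm A$, so we can define
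\[
E:=(\mathrm{id}+\Theta\sigma)^{-1}=\sum_{i\geq0}(-\Theta\sigma)^i,\qquad
P:=\rho E,\qquad N:=P(\im\Phi).
\]
The map $P$ is the identity on $D$, because $\sigma$ vanishes there. Since $\mathrm{id}+\Theta\sigma=\Phi\sigma+\rho$, we have $f=\Phi\sigma Ef+Pf$ for every $f$. Finally, $P\Phi\equiv\rho\,\Phi(0)=0$ modulo $\mm$. Consequently,
\begin{equation}\label{eq:normal}
N=D\cap\im\Phi\subset\mm D,\qquad F\cong D/N\ \text{ as $R$-modules}.
\end{equation}
If we give $y^\beta x^\alpha$ the weight $k|\beta|+|\alpha|$, where $k\geq1$, then $\Theta\sigma$ raises the weighted order by at least $k-c$. Hence
\begin{equation}\label{eq:weight}
P\text{ does not lower the weighted order if }k\geq\max(c,1).
\end{equation}

Let $I\subset\mm$ be the ideal generated by the coefficients $f_{\alpha,j}(y)$ of all $f\in N$. Let $I_e\subset I$ be generated by those with $|\alpha|\leq e$. Denote by $s_\lambda\in R$, where $\lambda=(\alpha,j,\gamma,i)$, the coefficient of $x^\alpha\mathbf e_j$ in $P\Phi(x^\gamma\mathbf e_i)$. By $R$-linearity, \eqref{eq:weight} and Krull's intersection theorem, $I_e$ is generated by the $s_\lambda$ with $|\alpha|\leq e$.

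The theorem rests on the following proposition, whose first part is Hironaka's construction of the flattener.

\begin{proposition}\label{prop:main}
Let $J$ be a proper ideal of $R$.
\begin{itemize}
\item[(i)] $F/JF$ is flat over $R/J$ if and only if $I\subset J$.
\item[(ii)] If $k\geq\max(c,1)$, then
\[
I\subset J+\mm^k\ \Longrightarrow\ r_k(\Phi,J)=r_k(\Phi(0),J)\ \Longrightarrow\ I_{k-1}\subset J+\mm^k .
\]
\end{itemize}
\end{proposition}

\begin{proof}
(i) The module $\bar D=D/JD$ is a product of copies of the Noetherian ring $R/J$, so it is flat. By \eqref{eq:normal}, $F/JF\cong\bar D/\bar N$, where $\bar N\subset\mm\bar D$ is the image of $N$. Now $I\subset J$ means that $\bar N=0$, which implies flatness. Conversely, if $\bar D/\bar N$ is flat, then $\bar N=\bar N\cap\mm\bar D=\mm\bar N$, so that $\bar N\subset\bigcap_i\mm^i\bar D=0$.

(ii) The ideal $\af_k$ consists of the series all of whose monomials satisfy $k|\beta|+|\alpha|\geq k^2$. Put $H=JA^q+\af_kA^q$. By $R$-linearity and \eqref{eq:weight}, $P(H)=D\cap H$. So $P$ induces an isomorphism
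\[
A^q/(\im\Phi+H)\cong D/(N+D\cap H).
\]
The same construction for the matrix $\Phi(0)$ has the same $D$, and has $N=0$. Comparing dimensions, we get
\[
r_k(\Phi,J)-r_k(\Phi(0),J)=\dim_\KK N/(N\cap H).
\]
Thus the ranks agree if and only if $N\subset H$. But $f\in H$ means that
\[
f_{\alpha,j}\in J+\mm^{k-\lfloor|\alpha|/k\rfloor}\quad\text{whenever }|\alpha|<k^2 .
\]
Both implications follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(A)]
By Proposition~\ref{prop:main}(i), conditions (2) and (3) say that $I\subset J+\mm^k$ and $I\subset J$, respectively. Part (ii) then gives
\begin{align}
\kappa(\Phi)&\leq\max(c,e+1)&&\text{if }I_e=I,\label{eq:k1}\\
\kappa(\Phi,J)&\leq\max(c,1)&&\text{if }I\subset J,\label{eq:k2}\\
\kappa(\Phi,J)&\leq\max(c,e+1)&&\text{if }I_e\not\subset J+\mm^{e+1}.\label{eq:k3}
\end{align}
Indeed, from the stated value of $k$ on, all three conditions hold in case \eqref{eq:k2}, and all three fail in case \eqref{eq:k3}. Since $R$ is Noetherian, $I_e=I$ for large $e$. If $I\not\subset J$, then \eqref{eq:k3} applies for large $e$, by Krull's theorem.
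\end{proof}

For (B), we run the construction at a generic point and specialize.

\begin{lemma}\label{lem:spec}
Let $B$ be a domain with fraction field $\LL$. Let $(f_\lambda)$ be a possibly infinite family in $B[[z]]^q$, and let $M\subset\LL[[z]]^q$ be the module it generates. Fix a subfamily that also generates $M$. Then there are $b\in B\setminus\{0\}$ and finite combinations $G_1,\dots,G_s$ of the subfamily, with coefficients in $B_b[z]$, such that:
\begin{itemize}
\item[(i)] the $\exp G_i$ are the vertices of $\NN(M)$, and the initial coefficients of the $G_i$ are units of $B_b$;
\item[(ii)] for every homomorphism $\varepsilon$ from $B_b$ to a field, the $\varepsilon G_i$ form a standard basis of the module generated by all the $\varepsilon f_\lambda$.
\end{itemize}
\end{lemma}

\begin{proof}
Each vertex is the exponent of a finite combination of the subfamily. An exponent has finitely many predecessors, so we can truncate the coefficients of this combination to polynomials. Inverting one element of $B$ now gives (i). Every $z^\gamma f_\lambda$ has remainder zero on division by the $G_i$. Hence every $z^\gamma\varepsilon f_\lambda$ has remainder zero on division by the $\varepsilon G_i$. By linearity and \eqref{eq:div}, so does every element of the module generated by the $\varepsilon f_\lambda$.
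\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(B)]
Write $\QQ$ for the given class, also in the holomorphic case, and let $C\subset X$ be compact. A decreasing sequence of closed subsets of $U$, each defined by finitely many functions of class $\QQ$, stabilizes near $C$. This is \cite[Thm.\,6.1]{BM1}, and is classical for holomorphic functions. So the topology on $C$ whose closed sets are the common zeros of subsets of $\QQ(U)$ is Noetherian.

Suppose that $\kappa(\hP_a)+\kappa(\hP_a,J_a)$ is unbounded on $C$, and let $Z$ be a minimal closed set on which it is unbounded. Then $Z$ is irreducible, so the ring $B=\QQ(U)|_Z$ is a domain. Let $\LL$ be its fraction field. To reach a contradiction, it is enough to find $b\in B\setminus\{0\}$ such that both functions are bounded on $Z_b=\{a\in Z:b(a)\neq0\}$.

The Taylor expansions of $\Phi$ and $h$ at a variable point of $Z$ are series $\Phi_Z$ and $h_Z$ with coefficients in $B$. Evaluation $\varepsilon_a$ at $a\in Z$ takes them to the Taylor series at $a$. We apply Lemma~\ref{lem:spec} three times, each time replacing $b$ by a nonzero multiple.

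First apply it to the columns of $\Phi_Z(0)$. This gives vectors $u_i\in B_b[x]^p$. Use them to construct $c$, $P$, $s_\lambda$, $I_e$ and $I$ for $\Phi_Z$ over $\LL$. The $s_\lambda$ then have coefficients in $B_b$. For $a\in Z_b$, the vectors $\varepsilon_au_i$ are an admissible choice in the construction for $\hP_a$, with the same $c$. Since division commutes with $\varepsilon_a$, the resulting ideals $I(a)$ and $I_e(a)$ are generated by the corresponding $\varepsilon_as_\lambda$.

Next choose $e$ with $I_e=I$. Apply the lemma to the family $(s_\lambda)$ and the subfamily with $|\alpha|\leq e$. For $a\in Z_b$ we get a standard basis of $I(a)$ contained in $I_e(a)$. So $\kappa(\hP_a)\leq\max(c,e+1)$, by \eqref{eq:k1}.

Finally, apply the lemma to $h_Z$, and divide each $s_\lambda$ by the standard basis obtained. If all remainders vanish, then $I(a)\subset J_a$ on $Z_b$, and \eqref{eq:k2} bounds $\kappa(\hP_a,J_a)$. Otherwise, fix $\lambda=(\alpha,j,\gamma,i)$ with a nonzero remainder, of order $\nu$ say, and invert the initial coefficient of this remainder. For $a\in Z_b$, the remainder of $\varepsilon_as_\lambda$ modulo $J_a$ then has order $\nu$. By \eqref{eq:div}, $\varepsilon_as_\lambda\notin J_a+\mm^{\nu+1}$. Thus \eqref{eq:k3} applies throughout $Z_b$, with $\max(|\alpha|,\nu)$ in place of $e$.
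\end{proof}

The upper bounds in (C) depend on two more lemmas.

\begin{lemma}\label{lem:vertex}
Order the exponents $(\beta,\alpha,j)$ of $A^q$ using $L=(c+1)|\beta|+|\alpha|$. Let $e$ bound the degrees $|\beta|+|\alpha|$ of the vertices of $\NN(M)$, where $M=\im\Phi+JA^q$. If $I\not\subset J$, then $I_e\not\subset J+\mm^{e+1}$.
\end{lemma}

\begin{proof}
Let $\NN'$ be the set of $(\beta,\alpha,j)$ such that $(\alpha,j)\in\NN_0$ or $\beta\in\NN(J)$. Take an element of $N\setminus JA^q$, and replace each of its coefficients by the remainder modulo a standard basis of $J$. The result is a nonzero element of $M$ with support disjoint from $\NN'$. Since $\NN'$ is stable under addition of $\N^{n+m}$, some vertex $(\beta,\alpha,j)$ of $\NN(M)$ lies outside $\NN'$. Choose $g\in M$ with this exponent.

The map $\Theta\sigma$ strictly raises the $L$-order, so $\exp Pf\geq\exp f$ for all $f$. Moreover, $P$ fixes the initial term of $g$, which lies in $D$. Hence $\exp Pg=(\beta,\alpha,j)$. The coefficient of $x^\alpha\mathbf e_j$ in $Pg$ therefore has initial exponent $\beta\notin\NN(J)$, and so does not belong to $J+\mm^{|\beta|+1}$. But it does belong to $I_{|\alpha|}+J$, because $Pg\in N+JA^q$.
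\end{proof}

\begin{lemma}\label{lem:degree}
Let $M\subset\KK[[z_1,\dots,z_\nu]]^q$ be generated by polynomial vectors of degree at most $d$, where $d\geq2$. For any $L$, the vertices of $\NN(M)$ have degree at most $2(dq)^{2^\nu}$.
\end{lemma}

\begin{proof}
We use Lazard's homogenization \cite{Laz}. Let $M'\subset\KK[z_0,z]^q$ be generated by the homogenized generators. Order the monomials $z_0^iz^\gamma\mathbf e_j$ first by total degree, and then by the reverse of the given order on $(\gamma,j)$. This is a monomial order, and the leading monomial of a homogeneous $g$ dehomogenizes to the initial monomial of $g(1,z)$.

A vertex $v$ of $\NN(M)$ is the exponent of a polynomial combination of the generators, and hence of $g(1,z)$ for some homogeneous $g\in M'$. The leading monomial of $g$ is divisible by that of an element $g'$ of the reduced Gr\"obner basis of $M'$. Since $v$ is a vertex, $v=\exp g'(1,z)$. So the degree of $v$ is at most $\deg g'$.

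We can assume that $M'$ is a proper submodule. Let $r$ be the Krull dimension of $\KK[z_0,z]^q/M'$. Liang's bound \cite[Thm.\,37]{Lia} gives $\deg g'\leq dq(\nu+1)-\nu$ if $r=0$, and
\[
\deg g'\leq2\Big[\tfrac12\big((dq)^{\nu+1-r}q+d\big)\Big]^{2^{r-1}}\leq2(dq)^{(\nu+2-r)2^{r-1}}
\]
if $1\leq r\leq\nu+1$. Both are at most $2(dq)^{2^\nu}$.
\end{proof}

The lower bound comes from a counting construction in the spirit of Mayr--Meyer \cite{MM} and Yap \cite{Yap}. The inductive step is modelled on Caviglia's ideals of large regularity \cite{Cav}.

\begin{lemma}\label{lem:count}
For every $i\geq0$ there is a module $G$ over $\KK[b,z]$, $z=(z_1,\dots,z_{3i})$, presented by $2\cdot5^i$ generators and relations of degree at most $d$, in which two of the generators, $s$ and $t$, satisfy
\[
\operatorname{Ann}(s)=(z),\qquad t=b^{\ell}s,\qquad\text{where }\ell=d^{\,3^i}.
\]
\end{lemma}

\begin{proof}
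For $i=0$, take the single relation $t=b^ds$. Given $G$ for some $i$, let $\Lambda=\KK[b,u,v,w]$. Form five $\Lambda[z]$-modules $G^1,\dots,G^5$ from $G$ by renaming $b$ as $b,u,v,u,w$, respectively, and adjoining the three missing variables. In $G^j$, the element $s_j$ generates a submodule isomorphic to $\Lambda$, and
\[
t_1=b^\ell s_1,\quad t_2=u^\ell s_2,\quad t_3=v^\ell s_3,\quad t_4=u^\ell s_4,\quad t_5=w^\ell s_5 .
\]
Let $G'$ be the quotient of $\bigoplus G^j$ by the relations
\[
s_1=s_2=s_3,\qquad s_4=s_5=t_2,\qquad vs_1=ut_1,\qquad wt_2=ut_3,\qquad ut_4=0 .
\]
All these relations lie in the submodule $\bigoplus\Lambda s_j\cong\Lambda^5$. The image of this submodule in $G'$ is therefore generated by $s_1$ and is isomorphic to
\[
T=\Lambda/(v-b^\ell u,\ \ u^\ell w-uv^\ell,\ \ u^{2\ell+1}).
\]
Take $s=t_4$ and $t=t_5$, which correspond to $u^{2\ell}$ and $u^\ell w^\ell$ in $T$. In $T$ we have $u^\ell w=b^{\ell^2}u^{\ell+1}$. It follows that $t=b^{\ell^3}s$, and that $u$, $v$ and $w$ annihilate $s$. The substitution $v=b^\ell u$, $w=b^{\ell^2}u$ defines a homomorphism $T\to\KK[b,u]/(u^{2\ell+1})$, which shows that no nonzero element of $\KK[b]$ annihilates $s$. So $\operatorname{Ann}(s)=(z,u,v,w)$, and $G'$ is the module required for $i+1$.
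\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(C)]
By Lemma~\ref{lem:degree}, $c\leq2(dq)^{2^m}$, and we can take $e=2(dq)^{2^{n+m}}$ in Lemma~\ref{lem:vertex}. The first bound follows from \eqref{eq:k2} and \eqref{eq:k3}.

Now let $J=0$. If $I=0$, use \eqref{eq:k2}. Otherwise, since $\KK$ is infinite, there is a line $y=\tau\eta$, $\eta\in\KK^n$, on which some $s_\lambda$ does not vanish identically. The matrix $\Phi'(\tau,x)=\Phi(\tau\eta,x)$ has degree at most $d$, and $\Phi'(0)=\Phi(0)$. With the same $u_i$, the construction for $\Phi'$ produces the series $s_\lambda(\tau\eta)$. Apply Lemmas~\ref{lem:vertex} and~\ref{lem:degree} to $\Phi'$, with $e=2(dq)^{2^{m+1}}$. We find that some $s_\lambda(\tau\eta)$ with $|\alpha|\leq e$ is not divisible by $\tau^{e+1}$. Hence $I_e\not\subset\mm^{e+1}$, and \eqref{eq:k3} gives the second bound.

For the lower bound, take $G$ as in Lemma~\ref{lem:count}, let $x=(b,z)$ and $n=1$, and set
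\[
F=A\otimes_{\KK[y,x]}\big(G[y]\,/\,\langle(b-y)s,\ t\rangle\big).
\]
The two new relations lie in the submodule $\KK[y,b]\,s\cong\KK[y,b]$. Since $A$ is flat over $\KK[y,x]$, there is an exact sequence
\[
0\to R/(y^\ell)\to F\to F''\to0,\qquad F''=A\otimes_{\KK[x]}(G/\KK[b]s).
\]
In particular, $F$ is not flat over $R$. On the other hand, $F''$ has a presentation independent of $y$, so it is flat. The sequence therefore remains exact modulo $y^\ell$, and shows that $F/y^\ell F$ is flat over $R/(y^\ell)$. Thus (2) holds for $k=\ell$ while (3) fails, and $\kappa(\Phi,0)>\ell=d^{\,3^i}$.
\end{proof}

\end{document}
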